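\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Locally connected continua whose minimal products are prescribed arbitrarily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boro\'nski, Clark and Oprocha found a continuum that admits a minimal homeomorphism although its square does not. We show that such a continuum can be locally connected, and that even in this class the finite products obey no rule at all. Given any list of formal products of the symbols $Y_1,Y_2,\ldots$, there are locally connected continua $Y_1,Y_2,\ldots$ for which exactly the listed products admit minimal homeomorphisms. In particular, for every set $S$ of positive integers there is a locally connected continuum $Y$ such that $Y^n$ admits a minimal homeomorphism if and only if $n\in S$. The continua are infinite-dimensional, but for $S=\{1,\ldots,n\}$ we obtain examples of dimension at most five.
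\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A homeomorphism of a compact metric space is \emph{minimal} when all of its forward orbits are dense. In this paper a space is called \emph{minimal} if it carries a minimal homeomorphism. A \emph{Peano continuum} is a compact, connected, locally connected metric space. We answer the following two questions in the negative.
\begin{itemize}
\item[(Q1)] Must a product of minimal Peano continua be minimal?
\item[(Q2)] Given Peano continua $Y_1,Y_2,\ldots$, does knowing which of some of their finite products are minimal tell us anything about the remaining products?
\end{itemize}

\subsection{Minimality of products}
In 2003 Bruin, Kolyada and Snoha \cite{BKS} asked whether the existence of a minimal map passes to Cartesian products. For flows it does, by a theorem of Dirb\'ak \cite{Dirbak}. For homeomorphisms, Boro\'nski, Clark and Oprocha \cite{BCO} constructed a minimal continuum none of whose higher powers is minimal. They asked whether a minimal space can have a minimal power $Y^m$, $m>1$, and a larger power that is not minimal. Snoha and \v Spitalsk\'y \cite{SS}, and Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS}, showed that the squares of the Slovak spaces constructed by Downarowicz, Snoha and Tywoniuk \cite{DST} do not even admit minimal continuous maps. The paper \cite{DSS} also gives two nonminimal continua with a minimal product, and poses the problem of describing the sets $\{n: X^n\text{ admits a minimal map}\}$. Each of these spaces with a nonminimal square is an indecomposable continuum or has one as a factor, so none is locally connected. The question of locally connected minimal continua with prescribed homeomorphism groups was raised by Boro\'nski, \v Cin\v c and Fory\'s-Krawiec \cite{BCF}.

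\subsection{Prescribed products of Peano continua}
By a \emph{word} we mean a nondecreasing sequence $w=(w_1,\ldots,w_m)$ of positive integers, of length $|w|=m\geq1$. Given spaces $Y_1,Y_2,\ldots$, we write
$$Y_w=Y_{w_1}\times\cdots\times Y_{w_m}.$$
Our main result, Theorem~\ref{main}, says that \emph{for every set $\mathcal S$ of words there are Peano continua $Y_1,Y_2,\ldots$ such that $Y_w$ is minimal if and only if $w\in\mathcal S$.} Thus there is a Peano continuum whose $n$th power is minimal exactly when $n$ is prime. There are also two Peano continua with a nonminimal product although all powers of each are minimal. This answers the question of \cite{BCO}. It also solves the version for homeomorphisms of the problem of \cite{DSS}, in several variables and with locally connected spaces. We make no claim about noninvertible maps.

The argument of \cite{BCO} rests on factorwise rigidity: every homeomorphism of the product has an iterate that is a product of homeomorphisms. Under that property every subproduct of a minimal product is minimal, so it cannot yield our theorem. Our spaces are instead bundles over factorwise rigid bases, with products of spheres as fibres. A product $g_1\times\cdots\times g_m$ of homeomorphisms of the bases can lift only if certain determinants, one from each coordinate, multiply to $\pm1$. A homeomorphism may therefore fail to lift by itself and yet lift together with suitable partners.

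\subsection{Structure of the paper}
Section 2 constructs the sphere bundles. It uses the pull-back trick of Hilton and Roitberg \cite{HR}, and the determinants resemble those in Zabrodsky's study of the genus \cite{Zab}. In Section 3 we let a free group act on a product of manifolds, with tight control on which products of its elements are minimal. In Section 4 this action is lifted to Peano continua that have no other homeomorphisms. There we combine the blowing up of orbits, as in \cite{BCO,DST}, with de Groot's use of Cayley graphs \cite{deG}. Section 5 proves the main theorem. Its factorwise rigidity argument, by small essential loops, follows an idea of Kuperberg, Kuperberg and Transue \cite{KKT}.

\section{Sphere bundles over products of lens spaces}

We write $\T=\R/\Z$. Cohomology is \v Cech cohomology, with integer coefficients unless others are shown. See \cite{Bredon} for the Leray spectral sequence and the Vietoris--Begle theorem.

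The first lemma is a natural form of a known realization principle for Euler classes (compare \cite{BK}).

\begin{lem}\label{euler}
For all integers $q\geq2$ and $D\geq1$ there is an integer $\kappa\geq1$ with the following property. To each finite complex $X$ with $\dim X<D$ and each $u\in H^{2q}(X)$ one can assign an oriented Euclidean vector bundle $\xi(u)$ of rank $2q$, with Euler class $\kappa u$, so that $f^*\xi(u)\cong\xi(f^*u)$ for all maps $f$ between such complexes.
\end{lem}

\begin{proof}
Let $K=K(\Z,2q)$ and let $\mu_k\colon K\to K$ be multiplication by $k$. The Euler and Pontryagin classes define a rational equivalence
$$BSO(2q)\to K\times\prod_{1\leq i<q}K(\Z,4i)$$
of simply connected spaces of finite type. Its homotopy fibre therefore has finite homotopy groups. We try to lift $(\mu_k,0,\ldots,0)$ through the Moore--Postnikov tower. Each obstruction is a cohomology class of $K$ of positive degree with finite coefficients. The telescope of $\mu_1,\mu_2,\ldots$ is $K(\mathbb Q,2q)$, whose reduced homology with finite coefficients vanishes. The homology groups of $K$ with such coefficients are finite, so each obstruction is killed by composing with a further $\mu_{k'}$.

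After finitely many steps we obtain $\kappa$ such that $(\mu_\kappa,0,\ldots,0)$ lifts to $BSO(2q)$ on the $D$-skeleton of $K$. If $\dim X<D$, then $u$ is represented by a map into this skeleton, unique up to homotopy in the skeleton. Let $\xi(u)$ be the induced bundle.
\end{proof}

Denote by $E(u_1,\ldots,u_s)$ the fibre product over $X$ of the unit sphere bundles of $\xi(u_1),\ldots,\xi(u_s)$.

\begin{lem}\label{nielsen}
Let $p$ be a prime not dividing $\kappa$, and let $X$ be a closed smooth manifold with $\dim X+2q\leq D$. Suppose that $u_1,\ldots,u_s\in H^{2q}(X)$ are annihilated by $p$, and that $(v_1,\ldots,v_s)$ is obtained from $(u_1,\ldots,u_s)$ by a matrix in $SL_s(\F_p)$. Then $E(u_1,\ldots,u_s)$ and $E(v_1,\ldots,v_s)$ are homeomorphic over $X$.
\end{lem}

\begin{proof}
Since elementary matrices generate $SL_s(\F_p)$, it suffices to compare $E(u_1,u_2)$ with $E(u_1,u_1+u_2)$. These are the sphere bundles of the pull-backs of $\xi(u_2)$ and $\xi(u_1+u_2)$ to $E(u_1)$, a manifold of dimension less than $D$. The Euler class $\kappa u_1$ pulls back to zero on $E(u_1)$. As $pu_1=0$, so does $u_1$. By Lemma~\ref{euler} the two pull-backs are isomorphic.
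\end{proof}

\begin{thm}\label{bundle}
Let $N\geq3$ be odd and let $q\geq2$. For infinitely many primes $p$ there are a closed connected homogeneous Riemannian manifold $B$ with $H^1(B)=0$, an isometry $\gamma$ of $B$, and a fibre product $E\to B$ of unit sphere bundles of finitely many oriented Euclidean vector bundles of rank $2q$, such that:
\begin{enumerate}[(i)]
\item the Euler classes of these bundles are annihilated by $p$;
\item their reductions modulo $p$ form a basis of a $\gamma^*$-invariant subspace of $H^{2q}(B;\F_p)$, and the determinant of $\gamma^*$ on this subspace has order $N$ in $\F_p^*$;
\item $E\times E$ is homeomorphic over $B\times B$ to the fibre product of the unit sphere bundles of finitely many Euclidean vector bundles of rank $2q$ which $(\gamma\times\gamma^{-1})^*$ permutes, up to isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Write $N=2r+1$, and apply Lemma~\ref{euler} with $D=2N(2q+1)+2q$. Take any prime $p>\kappa$ with $p\equiv1\pmod N$, and let $\zeta\in\F_p^*$ have order $N$. Let $L$ be the quotient of the round sphere $S^{2q+1}\subset\mathbb C^{q+1}$ by the $p$th roots of unity. Then $U(q+1)$ acts transitively on $L$, $H^1(L)=0$ and $H^{2q}(L)\cong\Z/p$.

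Put $B=L^N$. Let $a_k$, $k\in\Z/N$, be the pull-backs of a fixed generator of $H^{2q}(L)$ from the $N$ factors. Let $\gamma$ permute the factors cyclically, with $\gamma^*a_k=a_{k+1}$. Define
$$u_l=\sum_{k\in\Z/N}\zeta^{-kl}a_k\quad(0\leq l\leq r),\qquad E=E(u_0,\ldots,u_r).$$
Property (i) is clear. Restriction to the factors shows that the $a_k$ are independent modulo $p$, and hence so are the $\kappa u_l$. Since $\gamma^*u_l=\zeta^lu_l$, the determinant in (ii) is $\zeta^{r(r+1)/2}$. It has order $N$, because $r$ and $r+1$ are prime to $N$.

For (iii), let $u_l'$ and $u_l''$ be the pull-backs of $u_l$ from the two factors of $B\times B$. Put
$$v_k=\sum_{l=0}^r\zeta^{kl}u_l'+\sum_{l=1}^r\zeta^{-kl}u_l''\quad(k\in\Z/N),\qquad v_*=\lambda u_0''.$$
The Vandermonde matrix $(\zeta^{kl})$, with $k\in\Z/N$ and $|l|\leq r$, is invertible. So we can choose $\lambda\in\F_p^*$ such that the passage from $(u_0',\ldots,u_r',u_0'',\ldots,u_r'')$ to $(v_0,\ldots,v_{N-1},v_*)$ has determinant one. By Lemma~\ref{nielsen}, $E\times E$ is homeomorphic over $B\times B$ to $E(v_0,\ldots,v_{N-1},v_*)$. Finally, $(\gamma\times\gamma^{-1})^*$ sends $v_k$ to $v_{k+1}$ and fixes $v_*$.
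\end{proof}

\section{A free group with few minimal elements}

We need a relative form of the category argument of Glasner and Weiss \cite{GW}.

\begin{lem}\label{baire}
Let $T\times T'$ be a minimal homeomorphism of a product $X\times X'$ of compact metric spaces, with $X$ infinite. Let $W\to X$ be a locally trivial bundle whose fibre $\Phi$ is a closed connected homogeneous Riemannian manifold and whose structure group consists of isometries. Let $\mathcal F$ be the space of homeomorphisms of $W$ that cover $T$ and are isometric on fibres, with the uniform metric. Then $F\times T'$ is minimal for a dense set of $F\in\mathcal F$.
\end{lem}

\begin{proof}
For a nonempty open set $O\subset W\times X'$, let $\mathcal F_O$ consist of those $F$ for which every forward orbit of $F\times T'$ meets $O$. By compactness $\mathcal F_O$ is open. Since $\mathcal F$ is complete, it suffices to show that $\mathcal F_O$ is dense.

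Fix $F\in\mathcal F$ and $\eps>0$. There are $\rho>0$ and a nonempty open set $V\subset X\times X'$ such that, over each point of $V$, the set $O$ contains a ball of radius $\rho$ in the fibre. Call an isometry of $\Phi$ \emph{small} if it is joined to the identity by a path of isometries that move all points by less than $\eps$. The identity component of the isometry group is compact and transitive. Hence there is $n$ such that any point of $\Phi$ is carried to any other by a product of $n$ small isometries. Smallness is preserved by conjugation with isometries.

Fix $(x,x')\in X\times X'$ and cover the fibre over $x$ by $\rho$-balls with centres $b_1,\ldots,b_s$. Choose times $0=t_0<t_1<\cdots<t_s$, with gaps at least $n$, such that $(T\times T')^{t_i}(x,x')\in V$ for $i\geq1$. For $i=1,\ldots,s$ in turn, compose the last $n$ fibre maps before time $t_i$ with small isometries, so that the image of $b_i$ at time $t_i$ is the centre of a $\rho$-ball in $O$. The points $T^tx$ are distinct. Using local trivializations and bump functions, we can thus extend these changes to some $F'\in\mathcal F$ within $\eps$ of $F$.

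Every point over $(x,x')$ now visits $O$ under $F'\times T'$. The points that never visit $O$ form a closed forward invariant set. If it were nonempty it would project onto $X\times X'$, which is impossible. So $F'\in\mathcal F_O$.
\end{proof}

From now on we fix a set $\mathcal S$ of words. Let $G$ be the free group on generators $e_{w,l}$, where $w$ runs over all words and $1\leq l\leq|w|$. Let $\epsilon_{w,l}\colon G\to\Z$ be the exponent sum of $e_{w,l}$, and put
$$\mathcal X=\{\epsilon_{w,l}-\epsilon_{w,l+1}:1\leq l<|w|\}\cup\{\epsilon_{w,1}:w\notin\mathcal S\}.$$
Enumerate $\mathcal X\times\{3,5,7,\ldots\}$ as $(\chi_j,N_j)$, $j\geq1$. Theorem~\ref{bundle}, with $N=N_j$ and $q=q_j=j+1$, provides $p_j$, $B_j$, $\gamma_j$ and $E_j\to B_j$. We take the primes $p_j$ to be distinct. Put
$$M=\T^5\times\prod_{j\geq1}B_j,$$
and let $\pr_j\colon M\to B_j$ be the projection.

\begin{thm}\label{action}
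There is an action of $G$ on $M$ with the following properties.
\begin{enumerate}[(i)]
\item It covers an action on $\T^5$ induced by an affine action on $\R^5$. For $g\neq1$, the points of $\R^5$ fixed by $g$ modulo $\Z^5$ lie in countably many affine subspaces of codimension two.
\item For all $g$ and $j$, the map $\pr_j\circ g$ is homotopic to $\gamma_j^{\chi_j(g)}\circ\pr_j$.
\item For every word $w$ of length $m$, the map $e_{w,1}\times\cdots\times e_{w,m}$ is minimal on $M^m$.
\item If $g_1\times\cdots\times g_m$ is minimal on $M^m$, then each $g_i$ is conjugate to a nonzero power of a generator $e_{v_i,l_i}$, and $l_1,\ldots,l_m$ are distinct.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\alpha_l\in\R$ and $\beta_l\in\R^3$, $l\geq1$, so that $1$, the $\alpha_l$ and the coordinates of the $\beta_l$ are rationally independent. On $\R^2$ put
$$A(x,y)=(x+3y,y),\qquad Q(x,y)=(x,y+3x),\qquad Q_l(x,y)=(x+\alpha_l,y+3x).$$
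Number the generators of $G$ by distinct integers. If $e_{w,l}$ has number $k$, let it act on $\R^5=\R^2\times\R^3$ by $A^kQ_lA^{-k}$ on the first factor and by the translation by $\beta_l$ on the second. This action descends to $\T^5$.

Suppose that $g\neq1$ is not conjugate to a power of a generator. Reducing $g$ cyclically, we see that its linear part on $\R^2$ is conjugate to
$$Q^{b_1}A^{a_1}\cdots Q^{b_s}A^{a_s},$$
with all exponents nonzero. For $a\neq0$, the map $A^a$ sends the cone $\{|x|\leq|y|\}$ into $\{|x|\geq|y|\}$ and at least doubles the maximum norm of its vectors. The map $Q^b$, $b\neq0$, does the same with the cones interchanged. Hence the product has spectral radius greater than one. Its determinant is one, so $1$ is not an eigenvalue. Thus the fixed point set of $g$ on $\T^2$ is finite and nonempty.

If instead $g$ is conjugate to $e_{w,l}^k$ with $k\neq0$, then it rotates $\T^3$ by $k\beta_l$ and has no fixed point. This proves (i). It also proves (iv), for any extension of the action to $M$, because the rotation of $\T^3\times\T^3$ by $(k\beta_l,k'\beta_l)$ is not minimal.

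On $(\T^5)^m$, the map in (iii) is conjugate to the product over $l\leq m$ of the maps $Q_l$ and the rotations by $\beta_l$. We have
$$Q_l^n(x,y)=\Bigl(x+n\alpha_l,\ y+3nx+3\tbinom n2\alpha_l\Bigr).$$
So a nontrivial character, evaluated along an orbit, is a nonconstant polynomial in $n$ with irrational leading coefficient. By Weyl's theorem every forward orbit is dense.

Now fix $w$. We extend $e_{w,1},\ldots,e_{w,m}$ to the spaces $M_j=\T^5\times B_1\times\cdots\times B_j$ by induction on $j$, one generator at a time, keeping their product minimal. To extend $e_{w,l}$, apply Lemma~\ref{baire} to the trivial bundle $M_{j-1}\times B_j\to M_{j-1}$. Take for $T'$ the product of the other $m-1$ generators, as extended so far. Choose the extension so close to $e_{w,l}\times\gamma_j^{\chi_j(e_{w,l})}$ that the $B_j$-components of the two maps are homotopic.

An inverse limit of minimal systems is minimal, so in the limit we obtain (iii). Since $G$ is free, these homeomorphisms define an action. Property (ii) holds for the generators, and hence for all of $G$.
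\end{proof}

\section{Locally connected almost 1-1 extensions}

A continuous surjection is \emph{monotone} if its fibres are connected. For such a map between compact metric spaces, preimages of connected sets are connected. Moreover, by the Leray spectral sequence, a class in $H^1$ that vanishes on every fibre is pulled back from the target.

\begin{thm}\label{rigid}
Let $G'\subset G$ be generated by infinitely many of the $e_{w,l}$. There are a Peano continuum $Z$, an action of $G'$ on $Z$, and an equivariant monotone map $\pi\colon Z\to M$ with the following properties.
\begin{enumerate}[(i)]
\item Every nonempty open subset of $Z$ contains $\pi^{-1}(U)$ for some nonempty open $U\subset M$.
\item There is a map from a compact metric space onto $Z$ whose composition with $\pi$ has only points and arcs as fibres.
\item For each $a$ in a countable dense subset of $M$, the fibre $\pi^{-1}(a)$ is a circle, and there are a point $z_a\in\pi^{-1}(a)$ and a class $\theta_a\in H^1(Z)$ that has degree $\pm1$ on this circle and degree zero on all loops missing $z_a$. The classes $\theta_a$ and the pull-back of $H^1(\T^5)$ generate $H^1(Z)$.
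\item Every homeomorphism of $Z$ is given by an element of $G'$.
\end{enumerate}
\end{thm}

\begin{proof}
List the generators of $G'$ as $e_1,e_2,\ldots$. For $g\in G'$ and $k\geq1$, join $g$ to $ge_k$ by a path of $k+2$ edges, and attach a pendant edge at the vertex of this path next to $g$. Add one more copy of $G'$, consisting of isolated vertices, and call the resulting graph $\Gamma$. The group $G'$ acts freely on $\Gamma$, and the quotient graph has no loops or multiple edges.

The vertices of infinite degree are the original elements of $G'$. The length of a path between two of them determines its generator, and the pendant edge determines its direction. Hence every automorphism of the nontrivial component of $\Gamma$ acts on these vertices as a left translation.

Write $M=\T\times M'$, splitting off one circle of $\T^5$.

\begin{claim}\label{embed}
There is an equivariant injection $\Gamma\to M$, continuous on each closed edge, such that each closed edge projects injectively to $M'$.
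\end{claim}

Choose a vertex $v$ in each orbit and give it a position $x_v\in\R^5$, the positions being independent standard Gaussian vectors. Send $gv$ to $gx_v$, and extend linearly over the edges. Almost surely every edge projects injectively to $\T^4$, because its direction in $\R^4$ is not rational.

Suppose that distinct points $\xi,\xi'$ of $\Gamma$, lying in open cells $\sigma,\sigma'$, have positions that differ by a given vector of $\Z^5$. There are countably many choices of the cells and the vector, and we show that each has probability zero.
\begin{itemize}
\item Let $\sigma,\sigma'$ lie in different orbits. Then one of them has a vertex whose orbit contains no vertex of the other. Once the positions of the remaining orbits are fixed, the position of this vertex is a smooth function of at most two barycentric coordinates. It is thus confined to a null subset of $\R^5$.
\item Let $\xi'=g\xi''$ with $\xi''\in\sigma\setminus\{\xi\}$. Then $\sigma$ is an edge. The positions of its ends are smooth functions of the position of $\xi''$ and two barycentric coordinates. These seven parameters sweep out a null subset of $\R^{10}$.
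\item Let $\xi'=g\xi$. Then $g\neq1$, and the image of $\sigma$ meets one of the subspaces in Theorem~\ref{action}(i). A random point or segment almost surely misses them.
\end{itemize}
So almost surely we obtain an equivariant injection into $\T^5$. Lift one vertex from each orbit to $M$ and extend equivariantly. Then lift one edge from each orbit to a path joining the lifts of its ends, and extend equivariantly again. This proves the claim.

We identify $\Gamma$ with its image, and call its closed edges and isolated vertices \emph{marks}. For an edge $C$, let $C^\circ$ be $C$ without its ends. For an isolated vertex put $C^\circ=C$. The sets $C^\circ$ are pairwise disjoint.

Choose one mark $C$ in each orbit. It is the graph of a $\T$-valued function on an arc or point $C'\subset M'$. This function lifts to $\R$ and so extends to $M'$. After a change of coordinates we may therefore assume that $C=\{0\}\times C'$. Choose continuous functions $\eta\colon M'\to[0,\frac14]$ and $\rho\colon M'\to[0,1]$ such that $\rho^{-1}(0)=C'$ and, for $y\in C'$, we have $\eta(y)>0$ exactly when $(0,y)\in C^\circ$.

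Represent $\T$ by $[-\frac12,\frac12]$. Let $\varphi_y$ fix $\pm\frac12$, send $\pm\eta(y)$ to $\pm\rho(y)\eta(y)$, and be affine in between. The map $\varphi(t,y)=(\varphi_y(t),y)$ is a continuous surjection of $M$. Its nondegenerate fibres are the arcs $[-\eta(y),\eta(y)]\times\{y\}$ over the points of $C^\circ$. Let $M_C$ be obtained from $M$ by gluing together the two ends of each of these arcs.

Then $M_C$ is a Peano continuum, and $\varphi$ induces a map $\pi_C\colon M_C\to M$. Its fibres are circles over $C^\circ$ and points elsewhere. The set $\pi_C^{-1}(C)$ is nowhere dense, and it is a $2$-sphere if $C$ is an edge. For $g\in G'$ put $M_{gC}=M_C$ and $\pi_{gC}=g\circ\pi_C$. Define
$$Z=\Bigl\{\bigl(x,(x_C)\bigr)\in M\times\prod_CM_C:\pi_C(x_C)=x\text{ for every mark }C\Bigr\},$$
with projections $\pi\colon Z\to M$ and $\nu_C\colon Z\to M_C$. The group $G'$ acts on $Z$ by acting on $x$ and moving the coordinate indexed by $C$ to the place $gC$.

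Since the sets $C^\circ$ are disjoint, all fibres of $\pi$ and $\nu_C$ are points or circles. In particular, $Z$ is a continuum. Given $z\in Z$, put $\nu=\nu_C$ if $\pi(z)\in C^\circ$, and $\nu=\pi$ if there is no such $C$. Then $\nu^{-1}(\nu(z))=\{z\}$, so the preimages of the connected open neighbourhoods of $\nu(z)$ form a base at $z$. This shows that $Z$ is locally connected. It also gives (i), because $\pi_C^{-1}(C)$ is nowhere dense. For (ii), form the same fibre product without the gluing.

Each generator is minimal on $M$ by Theorem~\ref{action}(iii). So all $G'$-orbits are dense in $M$, and by (i) also in $Z$. In (iii) we let $a$ run over the isolated vertices, and we let $z_a$ be the glued point over $a$. Take a real function on $M$ with values $0$ and $1$ at the two points glued in $M_a$. Modulo $1$ it defines a map $M_a\to\T$, and we let $\theta_a$ be the pull-back of its class to $Z$. The degrees are as stated, since away from $z_a$ the map lifts to $\R$.

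A class $u\in H^1(Z)$ is pulled back from a fibre product of finitely many $M_C$, so it vanishes on all but finitely many of the circles $\pi^{-1}(a)$. It vanishes on the circles over edges, because they lie in $2$-spheres. After subtracting a combination of the $\theta_a$, it vanishes on every fibre of $\pi$ and so comes from $H^1(M)=H^1(\T^5)$. This proves (iii).

Let $\Sigma\subset Z$ be the set of glued points, one in each circle fibre of $\pi$.

\begin{claim}\label{glued}
A point $z$ lies in $\Sigma$ if and only if there is an arc or a point $J\subset Z$ such that $U\setminus J$ is disconnected for all sufficiently small open neighbourhoods $U$ of $z$.
\end{claim}

Let $z\in\Sigma$ lie over $C^\circ$. The closure $J_0$ of the glued set in $M_C$ is an arc or a point, and $\nu_C$ is one-to-one over it. Put $J=\nu_C^{-1}(J_0)$. The point $\nu_C(z)$ is obtained by gluing two points of $M$. Disjoint neighbourhoods of these two points split a neighbourhood of $\nu_C(z)$, with $J_0$ removed, into two disjoint open sets, each accumulating at $\nu_C(z)$. Their preimages under $\nu_C$ both accumulate at $z$. So $J$ has the required property.

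Now let $z\notin\Sigma$, take $\nu$ as above, and let $J\subset Z$ be any arc or point. The map $\nu$ is a homeomorphism over the complement of a countable union of arcs and points. So $\nu(J)$ is the union of two sets of dimension at most one, and $\dim\nu(J)\leq3$ by Urysohn's addition theorem.

Near $\nu(z)$ the target of $\nu$ is homeomorphic to an open subset of $M$. Hence $\nu(z)$ has arbitrarily small neighbourhoods $U_0=\Delta\times O$, with $\Delta$ an open $5$-ball and $O$ connected. A closed subset of $\Delta$ of dimension at most three has connected and dense complement (see \cite{Eng} for these facts). Applying this to every $\Delta\times\{b\}$, $b\in O$, we find that $U_0\setminus\nu(J)$ is connected and dense in $U_0$. Its preimage under $\nu$ is connected, and by (i) it is dense in $U=\nu^{-1}(U_0)$. This preimage lies in $U\setminus J$, so $U\setminus J$ is connected. The claim follows.

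Let $h$ be a homeomorphism of $Z$. By the claim, $h(\Sigma)=\Sigma$. The set $\Sigma$ is the disjoint union of the sets $\Sigma\cap\pi^{-1}(C^\circ)$, which are open arcs and points. Each of them is closed in $\Sigma$, because the fibre over a nonisolated vertex is a single point outside $\Sigma$. By Sierpi\'nski's theorem, an interval cannot be partitioned nontrivially into countably many closed sets. Hence these sets are the path components of $\Sigma$.

So $h$ permutes the open arcs, and with them their ends, which are the points over the nonisolated vertices. It thus induces an automorphism of the nontrivial component of $\Gamma$. Consequently $h$ agrees with some $g\in G'$ on a $G'$-orbit in $Z$. That orbit is dense, so $h=g$.
\end{proof}

\section{Peano continua such that $Y_w$ is minimal exactly for $w\in\mathcal S$}

\begin{thm}\label{main}
For every set $\mathcal S$ of words there are Peano continua $Y_1,Y_2,\ldots$ such that, for each word $w$, the product $Y_{w_1}\times\cdots\times Y_{w_m}$ admits a minimal homeomorphism if and only if $w\in\mathcal S$.
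\end{thm}

\begin{proof}
For $c\geq1$, let $G_c\subset G$ be generated by the $e_{w,l}$ with $w_l=c$. Let $\pi\colon Z_c\to M$ be given by Theorem~\ref{rigid} for $G'=G_c$. Let $E\to M$ be the fibre product of all the bundles $\pr_j^*E_j$, and put
$$Y_c=Z_c\times_ME.$$
Using only finitely many $j$ gives a bundle over $Z_c$ with a closed connected manifold as fibre, and hence a Peano continuum. The space $Y_c$ is the inverse limit of these continua and projects monotonically onto each. So it is a Peano continuum too.

Fix a word $w$ of length $m$, and let $\Pi\colon Y_w\to Z_w$ be the projection. Its fibres are products of spheres of dimension at least three.

\begin{claim}\label{product}
If $H$ is a homeomorphism of $Y_w$, then $H^{m!}$ covers a map $g_1\times\cdots\times g_m$ of $Z_w$ with $g_i\in G_{w_i}$.
\end{claim}

Call a loop in $Y_w$ \emph{essential} if some class in $H^1(Y_w)$ has nonzero degree on it. By Theorem~\ref{rigid}(iii), the group $H^1(Y_w)=H^1(Z_w)$ is generated by the classes $\theta_a$ of the $m$ coordinates and finitely many classes from $(\T^5)^m$. The latter vanish on small loops. So a sufficiently small essential loop has nonzero degree on some class $\theta_b$ of some coordinate $i'$. Every loop freely homotopic to it then meets $V(i',z_b)$, where we define the \emph{slices} by
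$$V(i,z)=\{y\in Y_w:\Pi(y)_i=z\},\qquad z\in Z_{w_i}.$$

Fix a slice $V(i,z)$. By Theorem~\ref{rigid}(i) and (iii) there are circles $\pi^{-1}(a_k)\subset Z_{w_i}$ converging to the point $z$. Let $y\in V(i,z)$, with $y_i=(z,t)$ and $t\in E$. Choose points $t_k\in E$ over $a_k$ converging to $t$. Let $\ell_k^y$ be the loop whose $i$th coordinate runs once around $\pi^{-1}(a_k)\times\{t_k\}$ and whose other coordinates are those of $y$. These loops are essential and converge to $y$. Their free homotopy classes do not depend on $y$, because the fibres of $E$ and the spaces $Y_c$ are path connected.

For one fixed $y$, the loops $H\circ\ell_k^y$ are essential and their diameters tend to zero. Passing to a subsequence, we find an index $i'$ and points $z_{b_k}$ such that $H\circ\ell_k^{y'}$ meets $V(i',z_{b_k})$ for all $k$ and all $y'\in V(i,z)$. Therefore $\Pi(H(y'))_{i'}=\lim_kz_{b_k}$ for every such $y'$. So $H$ maps each slice into a slice.

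The same holds for $H^{-1}$, and no slice properly contains another. Thus $H$ permutes the slices. Two distinct slices are disjoint exactly when they have the same index, so $H$ permutes the indices, and $H^{m!}$ fixes them. Hence $H^{m!}$ covers a product of bijections of the $Z_{w_i}$. These are homeomorphisms, since the projections $Y_w\to Z_{w_i}$ are quotient maps. Theorem~\ref{rigid}(iv) now gives the claim.

\begin{claim}\label{flux}
If a homeomorphism $H$ of $Y_w$ covers $F=g_1\times\cdots\times g_m$, with $g_i\in G_{w_i}$, then $\sum_i\chi(g_i)=0$ for every $\chi\in\mathcal X$.
\end{claim}

All our sphere bundles are oriented, so the sheaves $R^t\Pi_*\Z$ are constant. Their global sections form an exterior algebra $\Lambda$, with one generator for each sphere factor of the fibre. The map $H$ induces a graded ring automorphism $\psi$ of $\Lambda$.

Fix $j$, and put $p=p_j$ and $d=2q_j$. The generators of degree $d-1$ are exactly those coming from the $m$ copies of $E_j$. They form a finite basis of the free abelian group
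$$I=\Lambda^{d-1}/\text{decomposable elements}.$$
The automorphism of $I$ induced by $\psi$ has determinant $\pm1$.

Consider the Leray spectral sequence of $\Pi$ with coefficients in $\F_p$. Its second page is $H^*(Z_w;\F_p)\otimes\Lambda$, and each generator of $\Lambda$ transgresses to the Euler class of its sphere bundle. For $j'\neq j$, the Euler classes of $E_{j'}$ are annihilated by $p_{j'}$ and so vanish modulo $p$. By multiplicativity, all differentials before the $d$th vanish, and the $d$th kills the decomposable elements of degree $d-1$. It therefore induces a map
$$\tau\colon I\otimes\F_p\to H^d(Z_w;\F_p),$$
which sends the basis of $I$ to the Euler classes of the $m$ copies of $E_j$. By naturality, $\tau\psi=F^*\tau$.

These Euler classes are independent in $H^d(B_j^m;\F_p)$ by Theorem~\ref{bundle}(ii). They remain independent on $M^m$, which retracts to $B_j^m$. They remain independent on $Z_w$ by Theorem~\ref{rigid}(ii) and the Vietoris--Begle theorem, applied to a map whose fibres are cubes. So $\tau$ is injective, and $F^*$ has determinant $\pm1$ on its image.

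By Theorem~\ref{action}(ii), this determinant is also $\delta^{\sum_i\chi_j(g_i)}$, where $\delta$ is the determinant in Theorem~\ref{bundle}(ii). The order $N_j$ of $\delta$ is odd, so $N_j$ divides $\sum_i\chi_j(g_i)$. Every $\chi\in\mathcal X$ occurs as $\chi_j$ with $N_j$ arbitrarily large. This proves the claim.

Suppose now that $Y_w$ has a minimal homeomorphism. Since $Y_w$ is connected, all its iterates are minimal. The two claims give elements $g_i\in G_{w_i}$ such that $g_1\times\cdots\times g_m$ is minimal on $M^m$ and $\sum_i\chi(g_i)=0$ for all $\chi\in\mathcal X$. By Theorem~\ref{action}(iv), each $g_i$ is conjugate to a nonzero power of a generator $e_{v_i,l_i}$, and the $l_i$ are distinct. As $g_i\in G_{w_i}$, the $l_i$th letter of $v_i$ is $w_i$.

The number $\sum_i\epsilon_{v,l}(g_i)$ is nonzero exactly when $e_{v,l}$ is one of these $m$ generators. By the definition of $\mathcal X$, this number does not depend on $l$, and it is zero if $v\notin\mathcal S$. Hence each $v_i$ lies in $\mathcal S$, and all the generators $e_{v_i,l}$ occur in our list. The index $l=1$ occurs only once, so all the $v_i$ equal one word $v$, and the list is $e_{v,1},\ldots,e_{v,|v|}$ in some order. Thus $v$ is a rearrangement of $w$. Both are nondecreasing, so $w=v\in\mathcal S$.

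Conversely, let $w\in\mathcal S$. The map $F=e_{w,1}\times\cdots\times e_{w,m}$ acts on $Z_w$. A nonempty closed invariant set projects onto $M^m$ by Theorem~\ref{action}(iii), and so equals $Z_w$ by Theorem~\ref{rigid}(i). Thus $F$ is minimal.

Fix $j$, and let $f\colon Z_w\to B_j^m$ be the projection. By Theorem~\ref{action}(ii), $f\circ F$ is homotopic to $\hat\gamma\circ f$, where $\hat\gamma$ is the product of the maps $\gamma_j^{\chi_j(e_{w,l})}$. Since $w\in\mathcal S$, the map $\hat\gamma$ is either the identity, or is $\gamma_j\times\gamma_j^{-1}$ on two consecutive coordinates and the identity on the others. In both cases, using Theorem~\ref{bundle}(iii), we can identify $E_j^m$ over $B_j^m$ with the fibre product of the unit sphere bundles of Euclidean vector bundles that $\hat\gamma^*$ permutes up to isomorphism.

Homotopic maps induce isomorphic vector bundles, so $F^*$ permutes the pull-backs of these bundles to $Z_w$. Hence, with this identification, $F$ lifts to a homeomorphism of $f^*E_j^m$ that is isometric on the fibres, which are products of round spheres.

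Let $W_0=Z_w$, and let $W_j$ be the fibre product over $Z_w$ of the first $j$ of the bundles just considered. Put $F_0=F$, and suppose that $F_{j-1}$ is a minimal homeomorphism of $W_{j-1}$ covering $F$. Combining it with the lift above gives a fibrewise isometric lift of $F_{j-1}$ to $W_j$. By Lemma~\ref{baire}, with $X'$ a point, there is then a minimal lift $F_j$. The inverse limit of the maps $F_j$ is a minimal homeomorphism of $Y_w=\varprojlim W_j$.
\end{proof}

Considering only the words $(1,\ldots,1)$, we obtain the following.

\begin{cor}\label{powers}
For every set $S$ of positive integers there is a Peano continuum $Y$ such that $Y^n$ admits a minimal homeomorphism if and only if $n\in S$.
\end{cor}

For initial segments the sphere bundles are not needed. The case $n=1$ of the next theorem is a locally connected, finite-dimensional version of the main theorem of \cite{BCO}.

\begin{thm}\label{finite}
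For every $n\geq1$ there is a Peano continuum $Y$ of dimension at most five such that $Y^m$ admits a minimal homeomorphism if and only if $m\leq n$.
\end{thm}

\begin{proof}
Omit all the factors $B_j$, so that $M=\T^5$. The proofs of Theorems~\ref{action} and~\ref{rigid} and of Claim~\ref{product} remain valid. Let $Y=Z$ be given by Theorem~\ref{rigid} for the group generated by all $e_{w,l}$ with $l\leq n$.

For $m\leq n$ and any word $w$ of length $m$, the map $e_{w,1}\times\cdots\times e_{w,m}$ is minimal on $Y^m$. Conversely, a minimal homeomorphism of $Y^m$ yields $m$ distinct indices $l_i\leq n$, by Claim~\ref{product} and Theorem~\ref{action}(iv).

Finally, $Y$ is an inverse limit of fibre products of finitely many spaces $M_C$. Each of these is the union of an open subset of $\T^5$ and finitely many $2$-spheres and circles. Hence $\dim Y\leq5$.
\end{proof}

\begin{rem}
A single bundle $E_j$ imposes only a congruence in Claim~\ref{flux}, and this congruence is satisfied by an iterate of any $F$. That is why we use infinitely many bundles, and why the continua in Theorem~\ref{main} have infinite dimension. We have not been able to remove this feature.
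\end{rem}

\begin{que}
Can the Peano continuum in Corollary~\ref{powers} be chosen finite-dimensional for every $S$?
\end{que}

\end{document}
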